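\documentclass[a4paper,12pt,reqno]{amsart}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The refined Bender-Knuth formula]{A short proof of Fischer's refinement
of the Bender-Knuth (ex-)Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer found a product formula for the generating function of strict plane
partitions with parts in $\{1,2,\ldots,n\}$, at most $c$ columns and $k$ parts
equal to $n$. We give a short and self-contained proof. An identity for the sign
of a sequence reduces the dependence on $k$ to geometric sums, and this shows
that the generating function agrees with a polynomial in $q^k$ on a range of
integers slightly larger than $\{0,1,\ldots,c\}$. At the additional integers
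there is nothing to count, and the resulting zeros determine the polynomial up
to a constant factor. The Bender-Knuth (ex-)Conjecture is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A small case}
A {\it strict plane partition} of shape $\lambda$ is a filling of the Ferrers
diagram of the (possibly empty) partition $\lambda$ with positive integers, its
{\it parts}, which decrease weakly along rows and strictly down columns. Let
$f(k)$ count those with parts in $\{1,2\}$, at most $c$ columns and exactly $k$
parts equal to $2$. One can find $f(k)$ by inspection, but the following three
steps show how the general case will go.

(1) Mark each part $2$ by $z$. The shape $(\lambda_1,\lambda_2)$ contributes
$z^{\lambda_2}+\dots+z^{\lambda_1}$, and multiplication by $z-1$ turns this into
$z^{\lambda_1+1}-z^{\lambda_2}$. Summing over all shapes gives
$$
(z-1)\sum_k f(k)z^k=\sum_{t=0}^{c+1}\sum_{l=0}^{c+1}\sgn(t-l)\,z^t .
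$$

(2) Comparing coefficients, $f(t-1)-f(t)=2t-c-1$ for $0\le t\le c+1$. So $f$
agrees with a quadratic polynomial on the whole range $-1\le k\le c+1$.

(3) Trivially $f(-1)=f(c+1)=0$ and $f(0)=c+1$. Hence $f(k)=(k+1)(c+1-k)$ on this
range.

\subsection{The approach}
For parts in $\{1,2,\ldots,n\}$ we take the same steps.
\begin{enumerate}
\item {\bf Passing to signed sequences.} After multiplication by the Vandermonde
product, the sum over plane partitions becomes a signed sum over
$\{0,1,\ldots,c+n-1\}^n$.
\item {\bf Polynomiality on an enlarged range.} The sign splits into terms in
which the last coordinate is compared with at most one other coordinate. This
leaves only geometric sums, and yields a polynomial formula for
$1-n\le k\le c+n-1$.
\item {\bf Reading off the zeros.} This range contains $2n-2$ values of $k$ that
no plane partition attains, and $2n-2$ is also the bound on the degree.
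\end{enumerate}

\subsection{Fischer's refinement of the Bender-Knuth (ex-)Conjecture}
Fix an integer $c\ge0$. Let $\mathcal P_n$ be the set of strict plane partitions
with parts in $\{1,2,\ldots,n\}$ and at most $c$ columns, and let $|\pi|$ be the
sum of the parts of $\pi$. We put
$$
B_n=\sum_{\pi\in\mathcal P_n}q^{|\pi|},\qquad
F_n(k)=\sum_{\substack{\pi\in\mathcal P_n\\ k\text{ parts equal to }n}}q^{|\pi|}
\qquad(k\in\mathbb Z).
$$
A column contains at most one $n$, so $F_n(k)=0$ unless $0\le k\le c$. Write
$[a]=(1-q^a)/(1-q)$ and $[a]_m=[a][a+1]\cdots[a+m-1]$. Bender and
Knuth~\cite{benderknuth} conjectured that
\begin{equation}\label{bk}
B_n=\prod_{i=1}^n\frac{[c+i]_i}{[i]_i}.
\end{equation}
Proofs are due to Andrews~\cite{andrews}, Gordon~\cite{gordon},
Macdonald~\cite{macdonald} and Proctor~\cite{proctor}, and
Bressoud~\cite{bressoud} gave an inductive proof of the Schur function identity
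on which Macdonald's argument rests. The following refinement is the main theorem
of~\cite{fischer}.

\begin{theo}[Fischer]\label{main}
For $n\ge1$ and $0\le k\le c$,
$$
F_n(k)=\frac{q^{kn}\,[k+1]_{n-1}\,[1+c-k]_{n-1}}{[1]_{n-1}}
\prod_{i=1}^{n-1}\frac{[c+i+1]_{i-1}}{[i]_i}.
$$
\end{theo}

Fischer extends Gelfand-Tsetlin patterns to signed objects that are defined for
all integers $k$. She then bounds the degree of their enumeration polynomial by a
chain of five lemmas on multiple sums, each of which needs a $q$-analog. The same
technique gives a further refinement in~\cite{fischer2}. We keep the last stage
of her proof, in which a degree bound, $2n-2$ zeros and the $q$-Chu-Vandermonde
sum determine the formula. The extension and the chain of lemmas are replaced by
one short computation, Lemma~\ref{rational}, which gives the degree and the zeros
together and is carried out directly for general $q$.

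The tools for this computation are classical, and we prove them as we go. One is
the bialternant formula for Schur functions, for which we give the usual argument
by column operations (compare~\cite{proctor2}). The other, Lemma~\ref{sign},
amounts to a row expansion of de Bruijn's Pfaffian for the sign of a
permutation~\cite{debruijn}, which is also behind the formulas of
Okada~\cite{okada} and Stembridge~\cite{stem} for sums of minors. No knowledge of
Pfaffians is needed here.

\subsection{Outline of the paper}
Sections~\ref{sequences}, \ref{polynomial} and~\ref{zeros} carry out Steps 1, 2
and 3. Section~\ref{final}, which is not part of the proof, relates the argument
to Macdonald's identity.

Polynomials and power series have coefficients in $\mathbb Q(q)$, and
$\sgn(0)=0$. For $m\ge1$ and $k\in\mathbb Z$ let $b_m(k)=[k+1]_{m-1}/[1]_{m-1}$.
This is a polynomial in $q^k$ of degree $m-1$ which vanishes for $1-m\le k\le-1$.
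We use the $q$-binomial theorem in the form
\begin{equation}\label{qbin}
\frac1{(1-z)(1-qz)\cdots(1-q^{m-1}z)}=\sum_{k\ge0}b_m(k)z^k .
\end{equation}
It follows by induction on $m$ from $b_m(k)-q^{m-1}b_m(k-1)=b_{m-1}(k)$. Because
of the zeros just mentioned, $b_m(k)$ is the coefficient of $z^k$
in~\eqref{qbin} for every $k\ge1-m$.

\section{From strict plane partitions to signed sequences}
\label{sequences}

Let $n\ge1$ and $I=\{0,1,\ldots,c+n-1\}$. The weight $x^\pi$ of a strict plane
partition has a factor $x_i$ for each part equal to $i$. The {\it sign} of a
sequence is
$$
\eps(l_1,\ldots,l_m)=\prod_{1\le i<j\le m}\sgn(l_j-l_i).
$$
It is $0$ if two entries coincide, and otherwise it is the sign of the
permutation that sorts the sequence.

\begin{lem}\label{alternant}
We have
$$
\prod_{1\le i<j\le n}(x_j-x_i)\sum_{\pi\in\mathcal P_n}x^\pi
=\sum_{(l_1,\ldots,l_n)\in I^n}\eps(l_1,\ldots,l_n)\,x_1^{l_1}\cdots x_n^{l_n}.
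$$
\end{lem}

{\it Proof.} For $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ let
$s_\lambda(x_1,\ldots,x_n)$ be the sum of $x^\pi$ over the strict plane partitions
of shape $\lambda$ with parts at most $n$, and put $l_j=\lambda_{n+1-j}+j-1$. The
bialternant formula states that
\begin{equation}\label{bialt}
\prod_{1\le i<j\le n}(x_j-x_i)\;s_\lambda(x_1,\ldots,x_n)
=\det_{1\le i,j\le n}\bigl(x_i^{l_j}\bigr).
\end{equation}
The shapes with $\lambda_1\le c$ correspond to the sequences $l_1<\dots<l_n$ in
$I$. Summing~\eqref{bialt} over them and expanding the determinants gives the
lemma.

For completeness we prove~\eqref{bialt} by induction on $n$, the case $n=1$ being
clear. Both sides are homogeneous of the same degree, so we may set $x_1=1$.
Subtract from each column but the first its left neighbour, working from right to
left. The first row becomes $(1,0,\ldots,0)$. Since
$x^{l_{j+1}}-x^{l_j}=(x-1)\sum_{l_j\le u<l_{j+1}}x^u$, the determinant equals
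$$
\prod_{i=2}^n(x_i-1)\sum_{l_1\le u_1<l_2\le\dots\le u_{n-1}<l_n}\;
\det_{1\le i,j\le n-1}\bigl(x_{i+1}^{u_j}\bigr).
$$
With $u_j=\mu_{n-j}+j-1$ the sum runs over
$\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_{n-1}\ge\lambda_n$. Deleting the
parts equal to $1$ identifies a strict plane partition of shape $\lambda$ with
one that has such a shape $\mu$ and parts in $\{2,\ldots,n\}$. Hence
$s_\lambda(1,x_2,\ldots,x_n)=\sum_\mu s_\mu(x_2,\ldots,x_n)$, and the induction
hypothesis gives~\eqref{bialt}. \qed

\section{$q^{-k}F_n(k)$ agrees with a polynomial in $q^k$ of degree at most $2n-2$}
\label{polynomial}

We first separate the last entry of a sequence from the others. A hat marks an
omitted entry.

\begin{lem}\label{sign}
For $m\ge0$ and real numbers $l_1,\ldots,l_m,t$,
\begin{multline*}
\eps(l_1,\ldots,l_m,t)=\frac{1+(-1)^m}{2}\,\eps(l_1,\ldots,l_m)\\
+\sum_{i=1}^m(-1)^{m-i}\sgn(t-l_i)\,\eps(l_1,\ldots,\widehat{l_i},\ldots,l_m).
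\end{multline*}
\end{lem}

{\it Proof.} Exchanging $l_j$ and $l_{j+1}$ negates both sides: on the right, the
summands $i=j$ and $i=j+1$ turn into the negatives of each other, and all other
terms change sign. So both sides vanish if two of the $l_i$ coincide, and we may
assume $l_1<\dots<l_m$. The claim then reads
$$
\prod_{i=1}^m\sgn(t-l_i)=\frac{1+(-1)^m}{2}+\sum_{i=1}^m(-1)^{m-i}\sgn(t-l_i).
$$
For large $t$ both sides equal $1$. As $t$ decreases, each side changes by
$-(-1)^{m-i}$ when $t$ reaches $l_i$, by the same amount when $t$ leaves $l_i$,
and nowhere else. \qed

\medskip

The next lemma is the main point of the proof.

\begin{lem}\label{rational}
There is a polynomial $A(z)$ of degree at most $n-1$ such that
$$
\sum_k F_n(k)z^k\equiv\frac{A(z)}{(1-qz)(1-q^2z)\cdots(1-q^{2n-1}z)}
\pmod{z^{c+n}}.
$$
\end{lem}

{\it Proof.} In Lemma~\ref{alternant} set $x_i=q^i$ for $i<n$ and $x_n=q^nz$. If
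$\pi$ has $k$ parts equal to $n$, then $x^\pi=q^{|\pi|}z^k$. As
$x_n-x_i=-q^i(1-q^{n-i}z)$, we obtain
\begin{equation}\label{special}
C\prod_{i=1}^{n-1}(1-q^iz)\sum_kF_n(k)z^k=\sum_{t\in I}g(t)\,(q^nz)^t,
\end{equation}
where $C\in\mathbb Q(q)$ is non-zero and
$$
g(t)=\sum_{(l_1,\ldots,l_{n-1})\in I^{n-1}}\eps(l_1,\ldots,l_{n-1},t)\,
q^{l_1+2l_2+\dots+(n-1)l_{n-1}}.
$$
Insert Lemma~\ref{sign} with $m=n-1$. Its first term contributes a constant, that
is, a quantity independent of $t$. In its $i$-th summand the variable $l_i$ no
longer occurs inside $\eps$, so this summand contributes a constant times
$$
\sum_{l\in I}\sgn(t-l)\,q^{il}
=\frac{1+q^{i(c+n)}-(1+q^i)\,q^{it}}{1-q^i}\qquad(t\in I).
$$
Thus there are $a_0,\ldots,a_{n-1}\in\mathbb Q(q)$ with
$g(t)=\sum_{i=0}^{n-1}a_iq^{it}$ for all $t\in I$. Modulo $z^{c+n}$, the
right-hand side of~\eqref{special} is therefore
$$
\sum_{i=0}^{n-1}\frac{a_i}{1-q^{n+i}z}.
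$$
Over the common denominator $(1-q^nz)\cdots(1-q^{2n-1}z)$ this has a numerator of
degree at most $n-1$. Now divide by the invertible power series
$C\prod_{i=1}^{n-1}(1-q^iz)$. \qed

\begin{cor}\label{degree}
There is a polynomial $p$ of degree at most $2n-2$ such that
$q^{-k}F_n(k)=p(q^k)$ for all integers $k$ with $1-n\le k\le c+n-1$.
\end{cor}

{\it Proof.} Write $A(z)=\sum_{j=0}^{n-1}A_jz^j$ and compare the coefficients of
$z^k$ in Lemma~\ref{rational}, using~\eqref{qbin} with $m=2n-1$ and $qz$ in place
of $z$. This gives
$$
F_n(k)=\sum_{j=0}^{n-1}A_j\,q^{k-j}\,b_{2n-1}(k-j).
$$
Negative arguments of $b_{2n-1}$ do no harm, because $k-j\ge2-2n=1-m$. Each
$b_{2n-1}(k-j)$ is a polynomial in $q^k$ of degree $2n-2$. \qed

\section{Reading off the zeros of $F_n(k)$}
\label{zeros}

{\it Proof of Theorem~\ref{main} and of~\eqref{bk}.} Since $F_n(k)=0$ outside
$\{0,1,\ldots,c\}$, the polynomial $p$ of Corollary~\ref{degree} has the $2n-2$
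distinct zeros $q^{-i}$ and $q^{c+i}$, $1\le i\le n-1$. The expression
$$
q^{(n-1)k}\,b_n(k)\,b_n(c-k)
=\prod_{i=1}^{n-1}\frac{(1-q^{i}q^k)(q^k-q^{c+i})}{(1-q^i)^2}
$$
is a polynomial in $q^k$ of degree $2n-2$ with the same zeros. Hence
\begin{equation}\label{shape}
F_n(k)=\gamma\,q^{nk}\,b_n(k)\,b_n(c-k)\qquad(0\le k\le c),
\end{equation}
with $\gamma$ independent of $k$. By definition $F_n(0)=B_{n-1}$, so
$\gamma=B_{n-1}/b_n(c)$.

Next we sum~\eqref{shape} over $k$. By~\eqref{qbin},
$\sum_{k=0}^c q^{nk}b_n(k)b_n(c-k)$ is the coefficient of $z^c$ in
$$
\frac1{(1-q^nz)\cdots(1-q^{2n-1}z)}\cdot\frac1{(1-z)\cdots(1-q^{n-1}z)},
$$
and this coefficient is $b_{2n}(c)$. Therefore
$$
B_n=B_{n-1}\frac{b_{2n}(c)}{b_n(c)}=B_{n-1}\frac{[c+n]_n}{[n]_n}
$$
for all $n\ge1$. Together with $B_0=1$ this proves~\eqref{bk}. Consequently
$$
\gamma=\frac{[1]_{n-1}}{[c+1]_{n-1}}\prod_{i=1}^{n-1}\frac{[c+i]_i}{[i]_i}
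=[1]_{n-1}\prod_{i=1}^{n-1}\frac{[c+i+1]_{i-1}}{[i]_i},
$$
and with this value~\eqref{shape} is the formula in Theorem~\ref{main}. \qed

\section{A closing observation}
\label{final}

The proof of Lemma~\ref{rational} also works if $x_1,\ldots,x_{n-1}$ remain
indeterminates. It then shows that none of the powers
$x_n^{n},\ldots,x_n^{c+n-1}$ occurs in
$$
(1-x_n)\prod_{i=1}^{n-1}(x_n-x_i)(1-x_ix_n)\sum_{\pi\in\mathcal P_n}x^\pi .
$$
This gap can also be seen in Macdonald's identity (see~\cite{macdonald,bressoud})
$$
\sum_{\pi\in\mathcal P_n}x^\pi=
\frac{\det_{1\le i,j\le n}\bigl(x_i^{j-1}-x_i^{c+2n-j}\bigr)}
{\prod_{i=1}^n(1-x_i)\prod_{1\le i<j\le n}(x_i-x_j)(x_ix_j-1)},
$$
by expanding the determinant along its last row. So Theorem~\ref{main} can be
deduced from that identity as well. What the argument above shows is that the gap
is all one needs, and that it can be obtained from Lemma~\ref{sign} without
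finding a closed form for the multivariate sum. The specialization $x_i=q^i$ then
leads to a product because it arranges the $2n-1$ numbers
$1,x_1^{\pm1},\ldots,x_{n-1}^{\pm1}$ in a geometric progression.

\end{document}
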